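\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\average}[1]{E\left[#1\right]}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf TAILS OF CORRELATED GAUSSIAN VOLATILITY MODELS\\
FOR RETURNS OF EVERY SIZE AND HORIZON}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study market models whose volatility is a general Gaussian process correlated with the return. We prove that a single formula gives the probability of any gain or loss, over any horizon, within absolute numerical factors. We also obtain the complete expansion of the far tails of the density, show that its form is the same for Ornstein-Uhlenbeck, rough and long-memory volatility, and study the tail exponents at long times.
\end{abstract}

\section{Introduction}

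The geometric Brownian motion, introduced as a market model by Osborne~\cite{osborne}, has Gaussian returns and gives far too little weight to large price changes. Stochastic volatility (SV) models repair this by letting the diffusion coefficient fluctuate, and the simplest choice is a Gaussian volatility. Stein and Stein~\cite{stein} took an Ornstein-Uhlenbeck (O-U) process independent of the price noise, and Sch\"obel and Zhu~\cite{sz} allowed the two to be correlated. Masoliver and Perell\'o~\cite{mp} then showed that the stationary correlated model accounts for the leverage effect and found its characteristic function. From a low-frequency expansion they also proposed asymmetric exponential tails.

Later evidence of roughness in volatility~\cite{gjr} moved attention to non-Markovian models. Their characteristic function is now well understood: Abi Jaber~\cite{aj} obtained it for Gaussian Volterra volatility, and Abi Jaber and Guellil~\cite{ajg} settled its expression as a Fredholm determinant.

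Less is known about the tails. Gulisashvili and Stein~\cite{gs} derived them for the uncorrelated O-U model. Deuschel {\it et al.}~\cite{dfjv} extended the result to negative correlation, with a fixed initial volatility and without computing the prefactor. Gulisashvili, Viens and Zhang~\cite{gvz} treated a general Gaussian volatility independent of the price noise, and left the correlated case open. For correlated fractional models, Horvath {\it et al.}~\cite{hjl} and Jacquier and Pannier~\cite{jp} give the leading order of the logarithm of the tail through a variational problem. Precise small-noise expansions are also available under a non-degeneracy hypothesis~\cite{fgp}.

To our knowledge two gaps remain: (i) There is no sharp tail law for general Gaussian volatility in the presence of correlation. (ii) The existing tail laws are asymptotic, and their errors are not controlled uniformly in the horizon or in the model. They therefore do not determine the probability of a given loss over a given period.

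This work closes both gaps. Our main result is a two-sided estimate of the return distribution whose constants, $1/21$ and $6$, do not depend on the size of the return, the horizon, the correlation or the memory. We then expand the far tails to all orders with explicit coefficients, which solves the problem left in Ref.~\cite{gvz} for the signed volatility of Refs.~\cite{sz,mp,aj,dfjv}. Finally, we show that exponential tails survive at long times, and that a strong correlation makes one of them depend on the initial state of the volatility.

The paper has six sections. Section 2 presents the model. Section 3 deals with the probability distribution and contains the uniform estimate. Section 4 is devoted to the far tails, and Section 5 to long times and to the O-U case. Section 6 gives the conclusions. Results are stated in italics and proved in the Appendices.

\section{The Gaussian volatility market model}

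The price obeys the It\^o equation $dS/S=\mu\,ds+\sigma(s)\,dW_1(s)$. We fix a horizon $t>0$ and study the return
\begin{equation}
X=\int_0^t\sigma(s)\,dW_1(s)-\frac{\epsilon}{2}\int_0^t\sigma(s)^2ds .
\label{X}
\end{equation}
The value $\epsilon=0$ gives the zero-mean return of Ref.~\cite{mp}, and $\epsilon=1$ gives $\ln[S(t)/S_0]-\mu t$. We treat both at once.

We take $\sigma$ non-anticipating and jointly Gaussian with $W_1$, with $E\int_0^t\sigma^2ds<\infty$. Regression on $W_1$ then gives
\begin{equation}
\sigma(s)=m(s)+\int_0^sL(s,u)\,dW_1(u)+Z(s),
\label{model}
\end{equation}
where $m$ and $L$ are deterministic and square integrable, and $Z$ is a centered Gaussian process independent of $W_1$. The kernel $L$ is the correlation between volatility and past price noise, so it carries the leverage effect.

We regard kernels as operators on $L^2(0,t)$. If $\Sigma$ is the covariance of $Z$, that of $\sigma$ is
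$$
C=LL^*+\Sigma .
$$
Our only other assumption is that $\Sigma$ has infinite rank. For $L=0$ this is the standing assumption of Ref.~\cite{gvz}.

\subsection{Volatility with log-convex memory}

Some results take a more definite form for the subclass
\begin{equation}
\sigma(s)=m(s)+\int_{t_0}^sK(s-u)\,dW_2(u),\qquad \average{dW_1dW_2}=\rho\,ds,\quad|\rho|<1 .
\label{memory}
\end{equation}
Here $t_0=0$ (fixed start) or $t_0=-\infty$ (stationary start). Whenever we refer to Eq.~(\ref{memory}) we assume that:
\begin{itemize}
\item[(a)] $K$ is positive, non-increasing and log-convex on $(0,\infty)$. It is square integrable near the origin, and on the whole half-line if $t_0=-\infty$.
\item[(b)] $m/K$ is non-negative, non-decreasing and not identically zero on $(0,t)$. For instance, $m$ may be a constant $\theta>0$.
\end{itemize}
We also write $K$ for the convolution $Kf(s)=\int_0^sK(s-u)f(u)du$. Then $L=\rho K$, and $\Sigma\geq(1-\rho^2)KK^*$ has infinite rank.

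The model of Ref.~\cite{mp} has $K(s)=ke^{-\alpha s}$, $m=\theta$ and $t_0=-\infty$. The subclass also contains the O-U process started at any $\sigma_0\geq0$, positive sums of exponentials, the rough kernels $ks^{H-1/2}e^{-\alpha s}$ with $0<H<1/2$, and the long-memory kernels $k(1+s)^{-a}$ with $1/2<a<1$.

\section{The probability distribution}

\subsection{The generating function}

Our starting point is that correlation does not alter the quadratic character of the return. In Appendix A we show that
\begin{equation}
X=\average{X}+\sum_j\left[\frac{\lambda_j}{2}(g_j^2-1)+\beta_jg_j\right],
\label{chaos}
\end{equation}
where the $g_j$ are independent standard Gaussian variables and $\sum(\lambda_j^2+\beta_j^2)<\infty$. Infinitely many $\lambda_j$ have each sign. Hence $\Lambda(p)=\ln E[e^{pX}]$ is finite exactly for $p_-<p<p_+$, where
$$
p_+=1/\max\lambda_j,\qquad p_-=1/\min\lambda_j,
$$
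and it diverges at both ends.

These quantities can be read directly from the volatility. Define
\begin{equation}
q=p^2-\epsilon p,\qquad G_p=(1-pL)^{-1},\qquad m_p=G_pm,\qquad C_p=G_pCG_p^* .
\label{defs}
\end{equation}
The inverse always exists, because a square-integrable Volterra kernel has spectral radius zero. Then $p_-<p<p_+$ if and only if $q\|C_p\|<1$, and $q\|C_p\|=1$ at $p=p_\pm$. Inside the interval,
\begin{equation}
\Lambda(p)=-\frac12\ln\det(1-qC_p)+\frac q2\left\langle m_p,(1-qC_p)^{-1}m_p\right\rangle .
\label{det}
\end{equation}
For the Volterra Stein-Stein model Eq.~(\ref{det}) is due to Abi Jaber~\cite{aj}.

\subsection{A uniform estimate}

For any real $x$, let $p$ be the unique solution of $\Lambda'(p)=x$ and set
$$
I(x)=px-\Lambda(p),\qquad \Delta=\sqrt{\Lambda''(p)} .
$$
In Appendix B we prove our main result.

{\it For every model~(\ref{model}), every horizon $t$ and every $x\geq\average{X}$,
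\begin{equation}
\frac1{21}\,\frac{e^{-I(x)}}{1+|p|\Delta}\ \leq\ P(X>x)\ \leq\ 6\,\frac{e^{-I(x)}}{1+|p|\Delta}.
\label{main}
\end{equation}
The same bounds hold for $P(X<x)$ when $x\leq\average{X}$. In particular, these probabilities lie between
\begin{equation}
\frac{e^{-I(x)}}{63\,[1+I(x)]}\qquad\mbox{and}\qquad e^{-I(x)} .
\label{logmain}
\end{equation}
For $\epsilon=1$, let ${\cal O}(x)$ be the call price $E[(e^X-e^x)^+]$ if $p\geq1$, and the put price $E[(e^x-e^X)^+]$ if $p\leq0$. Then}
\begin{equation}
\frac1{21}\ \leq\ \frac{(1+|p|\Delta)(1+|p-1|\Delta)}{\Delta}\,e^{I(x)-x}\,{\cal O}(x)\ \leq\ 11 .
\label{option}
\end{equation}

No limit is taken in Eq.~(\ref{main}). It covers the Gaussian center, the exponential tails and the crossover between them, at short and long times alike. It requires $\Lambda$ only for real arguments, so the branch crossings studied in Ref.~\cite{ajg} play no role.

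The proof uses nothing but Eq.~(\ref{chaos}), and thus applies to every non-constant quadratic polynomial in Gaussian variables. The expression in Eq.~(\ref{main}) is of saddlepoint type~\cite{daniels}. For quadratic forms such approximations are known to be numerically accurate~\cite{kuonen} and to have the right exponential rate for a fixed form~\cite{chen}. The dimension-free bounds of Lata{\l}a~\cite{latala} lose a constant factor in the exponent, whereas Eq.~(\ref{main}) loses one only in the probability. We do not know of an earlier bound of this kind for general indefinite, non-central forms.

\section{Tails}

\subsection{The general law}

Far from the center we can replace bounds by an exact expansion. Choose one of the two signs. Let $n$ be the multiplicity of the largest eigenvalue of $C_p$ at $p=p_\pm$. This is also the number of indices with $\lambda_j=1/p_\pm$. Define
\begin{equation}
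c=\frac{|p_\pm|^3}{2}\sum_{\lambda_j=1/p_\pm}\beta_j^2,\qquad
h(x)=\sum_{l=0}^\infty\frac{c^l\,x^{l+n/2-1}}{l!\,\Gamma(l+n/2)},
\label{ch}
\end{equation}
and
\begin{equation}
{\cal H}(z)=z^{n/2}\exp\left[\Lambda(p_\pm\mp z)-c/z\right]=\sum_{j\geq0}{\cal H}_jz^j .
\label{H}
\end{equation}
Appendix C proves the following.

{\it The function ${\cal H}$ is analytic at the origin, with ${\cal H}_0>0$. For every $N\geq1$ the density $f$ of $X$ satisfies, as $x\to\infty$,
\begin{equation}
f(\pm x)=e^{-|p_\pm|x}\left[\sum_{j=0}^{N-1}{\cal H}_j\,h^{(j)}(x)+O\!\left(x^{-N/2}h(x)\right)\right].
\label{expansion}
\end{equation}
In particular,
\begin{equation}
f(\pm x)=A\,x^{d}\,e^{-|p_\pm|x+2\sqrt{cx}}\left[1+O(x^{-1/2})\right].
\label{leading}
\end{equation}
If $c>0$, then $d=(n-3)/4$ and $A={\cal H}_0c^{(1-n)/4}/(2\sqrt\pi)$. If $c=0$, then $d=n/2-1$ and $A={\cal H}_0/\Gamma(n/2)$.}

When $n=1$ the constant $c$ requires a single eigenfunction. Let $\phi$ be the top eigenfunction of $C_p$ at $p=p_\pm$, and let $\psi=G_p^*\phi$. Then (Appendix A)
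\begin{equation}
c=\frac{|p|^3\,\langle m_p,\phi\rangle^2}{2\left[\|\psi+\epsilon p\phi/q\|^2+p^2\langle\psi,\Sigma\psi\rangle\right]} .
\label{cformula}
\end{equation}

\subsection{Universality}

In general $n$ may exceed one and $c$ may vanish. One could expect this to happen on the side where correlation opposes the fluctuation, since $G_p$ does not preserve positivity there. We show in Appendix D that log-convex memory rules it out.

{\it For every model~(\ref{memory}), every horizon and both tails, $n=1$ and $c>0$. Hence $h(x)=\cosh(2\sqrt{cx})/\sqrt{\pi x}$ and}
\begin{equation}
f(\pm x)=\frac{{\cal H}_0}{2\sqrt{\pi x}}\,e^{-|p_\pm|x+2\sqrt{cx}}\left[1+O(x^{-1/2})\right].
\label{universal}
\end{equation}

The form found for the O-U model in Refs.~\cite{gs,dfjv} is therefore unaffected by roughness, long memory, a stationary start or the sign of $\rho$. These features change only the three constants.

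\subsection{Implied volatility}

Take $\epsilon=1$ and let $\mu$ be the interest rate. Write $\bar p=p_+$ for the right wing and $\bar p=1-p_-$ for the left wing. The standard inversion of the Black-Scholes formula~\cite{gaolee}, carried out in Appendix C, gives the correlated counterpart of the expansion in Ref.~\cite{gvz}.

{\it For every model~(\ref{model}), the implied volatility at log-moneyness $\pm x$ satisfies $\sigma_{\rm imp}\sqrt t=\sqrt{2D+2x}-\sqrt{2D}$, where, as $x\to\infty$,}
\begin{align}
D={}&(\bar p-1)x-2\sqrt{cx}-\left(d+\tfrac12\right)\ln x\nonumber\\
&-\ln\frac{2\sqrt\pi\,A}{\sqrt{\bar p(\bar p-1)}\,(\sqrt{\bar p}-\sqrt{\bar p-1})}+O(x^{-1/2}).
\label{smile}
\end{align}
By Eq.~(\ref{universal}), the term in $\ln x$ is absent for log-convex memory.

\section{Long times}

\subsection{The limiting exponents}

In this section we take the model~(\ref{memory}) with $m=\theta>0$. We assume that $\kappa=\int_0^\infty K(s)ds$ is finite and that $\epsilon\rho\kappa<1$. The last condition is automatic if $\rho\leq0$. Let $\hat p_-<0<\hat p_+$ be the roots of
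\begin{equation}
(1-p\rho\kappa)^2=q\kappa^2,
\label{bulk}
\end{equation}
and let $\chi_\pm$ be the value of $-p\rho/\sqrt q$ at $\hat p_\pm$. For the zero-mean return,
$$
\hat p_\pm=\pm\frac1{\kappa(1\pm\rho)},\qquad\chi_\pm=\mp\rho .
$$
When $\int_0^\infty sK(s)ds<\infty$ we also need the Gini coefficient of the kernel,
$$
{\cal G}=\frac{\int_0^\infty\!\int_0^\infty|s-s'|K(s)K(s')\,ds\,ds'}{2\kappa\int_0^\infty sK(s)\,ds}.
$$
Appendix E proves the following.

{\it The exponents $|p_\pm|$ do not increase with $t$, and the limits $p_\pm^\infty$ of $p_\pm$ satisfy $0<|p_\pm^\infty|\leq|\hat p_\pm|$. For a fixed start, $p_\pm^\infty=\hat p_\pm$. For a stationary start,}
\begin{equation}
p_\pm^\infty=\hat p_\pm\quad\mbox{if }\chi_\pm\leq\tfrac12,\qquad\qquad
|p_\pm^\infty|<|\hat p_\pm|\quad\mbox{if }\chi_\pm>{\cal G}.
\label{transition}
\end{equation}

Thus the tails never become Gaussian. For $\rho\leq0$ the limiting exponent of losses depends on the kernel only through its area. The same is true of gains while the correlation is moderate, and the bound $1/2$ is common to all kernels. For stronger correlation, the randomness inherited from the past makes the tail of gains heavier however long the horizon is.

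The O-U kernel has ${\cal G}=1/2$, so that the bound $1/2$ cannot be raised. The rough kernel of Section 2.1 has ${\cal G}=\Gamma(H+1)/[\sqrt\pi\,\Gamma(H+3/2)]<2/\pi$.

\subsection{Large deviations}

Let $\hat K(\omega)=\int_0^\infty e^{i\omega s}K(s)ds$. In Appendix E we also prove the next result.

{\it For $p_-^\infty<p<p_+^\infty$, the ratio $\Lambda(p)/t$ converges to
\begin{equation}
\Lambda_\infty(p)=\frac{q\theta^2}{2[(1-p\rho\kappa)^2-q\kappa^2]}
-\frac1{4\pi}\int_{-\infty}^\infty\ln\left[1-\frac{q|\hat K(\omega)|^2}{|1-p\rho\hat K(\omega)|^2}\right]d\omega .
\label{Linf}
\end{equation}
For every $x>\Lambda_\infty'(0)$,
\begin{equation}
\lim_{t\to\infty}\frac1t\ln P(X>xt)=-\sup_{p_-^\infty<p<p_+^\infty}\left[px-\Lambda_\infty(p)\right],
\label{ldp}
\end{equation}
and the same holds for $P(X<xt)$ when $x<\Lambda_\infty'(0)$.}

In the second case of Eq.~(\ref{transition}), $\Lambda_\infty$ has a finite slope at $p_\pm^\infty$ and the rate is exactly linear far out on that side. The G\"artner-Ellis theorem does not give the lower bound there, but Eq.~(\ref{logmain}) does. Linear branches caused by isolated eigenvalues are known for Toeplitz forms of Gaussian sequences~\cite{bgr}.

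\subsection{The Ornstein-Uhlenbeck volatility}

We finish with the model of Ref.~\cite{mp}, taking $\epsilon=0$. Put $\zeta=\alpha-p\rho k$ and $\eta^2=\zeta^2-p^2k^2$. Now $C_p$ is the covariance of an O-U process with rate $\zeta$ and initial variance $k^2/2\alpha$. Its inverse has the quadratic form $k^{-2}[\int_0^t(\phi'+\zeta\phi)^2ds+2\alpha\phi(0)^2]$. Hence $qC_p\phi=\phi$ amounts to
$$
\phi''=\eta^2\phi,\qquad\phi'(0)=(2\alpha-\zeta)\phi(0),\qquad\phi'(t)=-\zeta\phi(t),
$$
and $p_\pm$ are the roots nearest to the origin, on each side, of
\begin{equation}
\cosh\eta t+\left(\zeta-\frac{p^2k^2}{2\alpha}\right)\frac{\sinh\eta t}{\eta}=0 .
\label{ou}
\end{equation}

For $0<p<\hat p_+$ we have $0<\eta<\zeta$, and Eq.~(\ref{ou}) holds at some $t$ if and only if $\zeta-\eta>2\alpha$. When $\rho<-1/2$ this means $p>4\alpha|\rho|/k$. Together with Eq.~(\ref{transition}) we get
\begin{equation}
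p_-^\infty=-\frac{\alpha}{k(1-\rho)},\qquad
p_+^\infty=\begin{cases}\alpha/[k(1+\rho)]&\mbox{if }\rho\geq-1/2,\\ 4\alpha|\rho|/k&\mbox{if }\rho<-1/2.\end{cases}
\label{ouinf}
\end{equation}
These exponents do not depend on $\theta$, and at $\theta=0$ the model is of Heston type. Moment explosions with a stationary start were studied for that class by Keller-Ressel~\cite{kr}, so we offer Eq.~(\ref{ouinf}) only as an illustration of Eq.~(\ref{transition}).

We can now compare with the tails proposed in Ref.~\cite{mp}. They lack the factor $x^{-1/2}e^{2\sqrt{cx}}$ of Eq.~(\ref{universal}). As $t\to0$ their decay rate behaves like $2\sqrt{\alpha/t}/k$, while Eq.~(\ref{ou}) gives $\sqrt{2\alpha/t}/k$, so the true tails are heavier. The reason is that exponential tails are fixed by the complex singularities of the characteristic function, which a low-frequency expansion does not locate. With the Dow-Jones estimates of that paper ($\alpha=0.05$ and $k=1.4\times10^{-3}$ per day, $\rho=-0.58$), Eq.~(\ref{ouinf}) gives limiting exponents of about $23$ for losses and $83$ for gains.

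\section{Conclusions}

We have studied SV models with a general Gaussian volatility correlated with the price. A single expression gives their tail probabilities within absolute factors, for returns of every size and over every horizon, and a similar one gives option prices. We have expanded the far tails to all orders and obtained the wings of the smile. For log-convex memory the form of the tails is universal. If the memory is also integrable, the tails stay exponential at long times and, for negative correlation, the limiting exponent of losses depends only on $\rho$ and on the area of the kernel.

Three questions remain open. The constants in Eq.~(\ref{main}) are not optimal. For non-exponential kernels we have not decided the range $1/2<\chi_\pm\leq{\cal G}$ in Eq.~(\ref{transition}). Finally, the method needs the price noise to be multiplied by $\sigma$ itself, and it does not cover correlated models driven by $|\sigma|$ or $e^\sigma$.

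\appendix
\section{The quadratic form of the return}

Let $\xi$ be a white noise on $L^2(0,t)\oplus L^2(0,t)$. Define $F(f_1,f_2)=f_1$ and $B(f_1,f_2)=Lf_1+\Sigma^{1/2}f_2$. We may realize the model as $\dot W_1=F\xi$ and $\sigma=m+B\xi$. Note that $FF^*=1$, $BF^*=L$ and $BB^*=C$.

Denote by ${\cal I}_2$ the double Wiener-It\^o integral. Since $L$ is a Volterra kernel,
\begin{align*}
\int_0^t\sigma\,dW_1&=\langle F^*m,\xi\rangle+\tfrac12{\cal I}_2(F^*B+B^*F),\\
\int_0^t\sigma^2ds&=\|m\|^2+\operatorname{tr}C+2\langle B^*m,\xi\rangle+{\cal I}_2(B^*B).
\end{align*}
Thus $X=\average{X}+\langle\beta,\xi\rangle+\frac12{\cal I}_2(Q)$, with
$$
Q=F^*B+B^*F-\epsilon B^*B,\qquad\beta=(F-\epsilon B)^*m .
$$
The operator $Q$ is symmetric and Hilbert-Schmidt. Expanding in its eigenbasis gives Eq.~(\ref{chaos}), where $\lambda_j$ are the eigenvalues of $Q$ and $\beta_j$ the coordinates of $\beta$ (see Chapter 6 of Ref.~\cite{janson}).

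Let $U=1-pF^*B$. Its inverse is $1+pF^*G_pB$, and $BU^{-1}=G_pB$. Therefore
\begin{equation}
1-pQ=U^*U-qB^*B=U^*\left[1-q(G_pB)^*(G_pB)\right]U .
\label{factor}
\end{equation}
Since $(G_pB)(G_pB)^*=C_p$, the operators $1-pQ$ and $1-qC_p$ have the same number of negative eigenvalues and kernels of the same dimension. This proves the descriptions of $p_\pm$ and $n$ in the text. It also shows that $p_+>\epsilon$, because $q\leq0$ on $[0,\epsilon]$. Moreover,
$$
1-qC_p=G_p\left[1-p(L+L^*)+\epsilon pC-p^2\Sigma\right]G_p^* .
$$
On any finite-dimensional subspace where $\Sigma$ is positive definite, the bracket is negative definite for large $|p|$. Hence $Q$ has infinitely many eigenvalues of each sign.

We next derive Eq.~(\ref{det}). Regard $Z$ as known at time zero, and write $e^{pX}$ as the stochastic exponential of $p\int\sigma dW_1$ times $\exp(\frac q2\int\sigma^2ds)$. Novikov's condition holds on every subinterval where $p^2\int\operatorname{Var}[\sigma]\,ds<1$. Finitely many of these cover $[0,t]$, so the stochastic exponential is a martingale. Under the measure that it defines, $W_1-p\int\sigma ds$ is a Brownian motion independent of $Z$, and the law of $Z$ is unchanged. Thus $(1-pL)\sigma$ has the original law of $\sigma$, which means that $\sigma$ is Gaussian with mean $m_p$ and covariance $C_p$. The Gaussian average of $\exp(\frac q2\|\sigma\|^2)$ gives Eq.~(\ref{det}).

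Finally, let $p=p_\pm$, $qC_p\phi=\phi$ and $\psi=G_p^*\phi$. By Eq.~(\ref{factor}), the vector $e=U^{-1}B^*\psi$ lies in the kernel of $1-pQ$, and $Be=\phi/q$. The equation $Ue=B^*\psi$ shows that its two components are $L^*\psi+p\phi/q$ and $\Sigma^{1/2}\psi$. Using $\psi-pL^*\psi=\phi$, the first one equals $\psi/p+\epsilon\phi/q$. Therefore $\langle\beta,e\rangle=\langle m,\psi\rangle/p=\langle m_p,\phi\rangle/p$. For $n=1$ we have $c=|p|^3\langle\beta,e\rangle^2/(2\|e\|^2)$, and this is Eq.~(\ref{cformula}).

\section{The uniform estimate}

We integrate along the curve where the exponent of the inversion integral is real. This is the classical path of steepest descent~\cite{daniels}. Kwa\'snicki~\cite{kw} studied it for laws with completely monotone jumps, and the idea of deforming to it and then integrating by parts appears in his work. Equation~(\ref{root}) below also occurs in Biane's analysis of free convolution~\cite{biane}. What we add is a control of the curve that is uniform in the coefficients.

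\medskip\noindent{\it Change of measure.}
Under the weight $e^{pX-\Lambda(p)}$ the $g_j$ remain independent and Gaussian, with variances $1/(1-p\lambda_j)$. Hence $Y=(X-x)/\Delta$ again has the form~(\ref{chaos}), with mean zero and coefficients $\ell_j$, $b_j$ such that
$$
\ell_j=\frac{\lambda_j}{(1-p\lambda_j)\Delta},\qquad\sum_j\left(\tfrac12\ell_j^2+b_j^2\right)=1 .
$$
In the rest of this Appendix $E$ refers to the new measure. Let $\tau_+=\max(0,\sup\ell_j)$ and $\tau_-=\min(0,\inf\ell_j)$. Then $\tau_+^2+\tau_-^2\leq2$, and so $\tau_+-\tau_-\leq2$. Define
$$
J(a)=\average{e^{-aY};\,Y>0}.
$$
We claim that, if $0\leq a'\leq a$ and $1+a\tau_->0$, then
\begin{equation}
\frac1{21(1+a)}\leq J(a)\leq\frac9{2a},\qquad
J(a')-J(a)\geq\frac1{21}\int_{a'}^a\frac{dz}{(1+z)^2}.
\label{claim}
\end{equation}
By continuity we may suppose $a'>0$.

\medskip\noindent{\it Reduction to a rational exponent.}
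Gaussian integration and the identity $-\ln(1-w\ell)-w\ell=\int_0^\ell w^2\tau(1-w\tau)^{-1}d\tau$ give
\begin{equation}
\Psi(w)\equiv\ln\average{e^{wY}}=\int\frac{w^2}{1-w\tau}\,\nu(d\tau).
\label{Psi}
\end{equation}
Each $j$ contributes to $\nu$ the density $|\tau|/2$ between $0$ and $\ell_j$, and an atom $b_j^2/2$ at $\ell_j$. Thus $\nu$ is a positive measure of mass $1/2$ on $[\tau_-,\tau_+]$.

Approximate $\nu$ weakly by measures of the same mass on the same interval, made of finitely many atoms, one of them at the origin. For these, Eq.~(\ref{Psi}) is the exponent of a Gaussian variable plus independent centered compound Poisson variables with exponential jumps. Their characteristic functions converge to that of $Y$. Since the law of $Y$ has no atoms, $J$ converges too. It is therefore enough to prove Eq.~(\ref{claim}) for such an atomic $\nu$.

Now $\Psi$ is rational with real poles, and $\Psi(w)=\nu(\{0\})w^2+O(|w|)$ at infinity. Parseval's identity gives
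\begin{equation}
J(a)=\frac1\pi\im\int_0^{i\infty}e^{\Psi(w)}\frac{dw}{a+w}.
\label{inv}
\end{equation}

\medskip\noindent{\it The path.}
For $u>0$ and $v=1/w$, the equation $\Psi(w)=-u$ reads
\begin{equation}
uv+\int\frac{\nu(d\tau)}{v-\tau}=0 .
\label{root}
\end{equation}
Call a root admissible if $\im v\leq0$ and $u'\equiv\int|v-\tau|^{-2}\nu(d\tau)\leq u$. We show that there is exactly one.

For a non-real root, the imaginary part of Eq.~(\ref{root}) gives $u'=u$, so this root or its conjugate is admissible. A real root lies between the extreme atoms, because beyond them both terms have the same sign. With $N$ atoms there are $N+1$ roots. If all are real, one of the $N-1$ gaps between atoms contains at least two, counted with multiplicity. The derivative $u-u'$ of the left side cannot be negative at two consecutive roots, so one of them is admissible.

If $v_1\neq v_2$ were both admissible, subtracting their equations would give $\int(v_1-\tau)^{-1}(v_2-\tau)^{-1}\nu(d\tau)=u$. Then
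$$
\int\left|\frac1{v_1-\tau}-\frac1{\bar v_2-\tau}\right|^2\nu(d\tau)=u_1'+u_2'-2u\leq0 .
$$
Hence $v_1=\bar v_2$, which forces both to be real and equal, a contradiction.

Write the admissible root as $v=v_R-iv_I$, and introduce the probability measure
$$
\Pi(d\tau)=\frac{\nu(d\tau)}{u|v-\tau|^2}+\left(1-\frac{u'}u\right)\delta_{v_R}(d\tau).
$$
The last term is present only when $v$ is real, so $\Pi$ is carried by $[\tau_-,\tau_+]$. The real part of Eq.~(\ref{root}) says that its mean is $2v_R$. Also $\int|v-\tau|^2\Pi(d\tau)=1/(2u)$. If $V$ is its variance, it follows that
\begin{equation}
\frac1{2u}=|v|^2+V,\qquad0\leq V\leq(\tau_+-2v_R)(2v_R-\tau_-).
\label{key}
\end{equation}
The last inequality is that of Bhatia and Davis~\cite{bd}, obtained by averaging $(\tau_+-\tau)(\tau-\tau_-)\geq0$. Maximizing over $v_R$ we find $V+v_R^2\leq(\tau_+^2+\tau_-^2-\tau_+\tau_-)/3\leq1$. Therefore
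\begin{equation}
|v|^2\leq\frac1{2u},\qquad v_I^2\geq\frac1{2u}-1 .
\label{vbounds}
\end{equation}

For $u$ in a compact subset of $(0,\infty)$, admissible roots are bounded and stay away from the atoms. Their limits are thus admissible, and uniqueness makes $v(u)$ continuous. It is analytic except at the finitely many critical values of $-\Psi$.

The path $w(u)=1/v(u)$ lies in the closed upper half-plane and avoids the poles of $\Psi$. It also avoids $-a$, since $-1/a<\tau_-$. By Eq.~(\ref{vbounds}) it runs from $0$ to $\infty$, and $\Psi(w)=-u$ forces $\arg w\to\pi/2$ at infinity. We can therefore move the contour in Eq.~(\ref{inv}) onto this path, the closing arcs being negligible by the Gaussian decay. An integration by parts yields
\begin{equation}
J(a)=\frac1\pi\int_0^\infty e^{-u}\arg[a+w(u)]\,du,\qquad0\leq\arg\leq\pi .
\label{positive}
\end{equation}
The integrand is non-negative and does not increase with $a$.

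\medskip\noindent{\it Lower bounds.}
Let $y=\sqrt{2u}<1$ and $z\geq0$. By Eq.~(\ref{vbounds}),
$$
-\frac{\partial}{\partial z}\arg(z+w)=\frac{v_I}{|1+zv|^2}\geq\frac{y\sqrt{1-y^2}}{(y+z)^2}\geq\frac{y\sqrt{1-y^2}}{(1+z)^2}.
$$
Integrate over $z\in(a,\infty)$ or $z\in(a',a)$, and keep only $u<1/2$ in Eq.~(\ref{positive}). This gives the two lower bounds in Eq.~(\ref{claim}), with the constant
$$
\frac1\pi\int_0^1y^2\sqrt{1-y^2}\,e^{-y^2/2}dy\geq\frac{e^{-1/4}}{16}>\frac1{21}.
$$
Here we used Jensen's inequality: the weight $y^2\sqrt{1-y^2}$ has mass $\pi/16$, and under it $y^2$ has mean $1/2$.

\medskip\noindent{\it Upper bound.}
Let $\vartheta=\min[\arg(a+w),\pi/2]$ and $\varrho=a\sin\vartheta$, so that $\arg(a+w)\leq\pi\varrho/a$. Suppose $\varrho>0$ and put $R=|a+w|/a$. Then
$$
|w|^2/a^2\geq R^2+1-2R\cos\vartheta\geq\max\left[\sin^2\vartheta,\ (R^2-1)\sin\vartheta\right].
$$
The second entry follows from the Cauchy-Schwarz inequality, because $(R^2-1)^2+(2R)^2=(R^2+1)^2$. Hence $|v|\leq1/\varrho$ and
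$$
2v_R-\tau_-\leq2v_R+\frac1a=\frac{a(R^2-1)}{|w|^2}\leq\frac1\varrho .
$$
Since $\tau_+-2v_R\leq2$, Eq.~(\ref{key}) gives $1/(2u)\leq1/\varrho^2+2/\varrho$, and so $\varrho\leq4u+1/2$. Substitution in Eq.~(\ref{positive}) gives $J(a)\leq9/(2a)$. This completes the proof of Eq.~(\ref{claim}).

\medskip\noindent{\it Probabilities and prices.}
For $x$ above the mean we have $p\geq0$ and $P(X>x)=e^{-I}J(a)$ with $a=p\Delta$. The claim applies because $1+a\ell_j=1/(1-p\lambda_j)>0$ and $\ell_j\to0$. Together with $J\leq1$ it gives $1/21\leq(1+a)J(a)\leq11/2$, which proves Eq.~(\ref{main}). Moreover, by Eq.~(\ref{Psi}),
$$
I=\Psi(-a)\geq\frac{a^2}{2(1+\sqrt2a)} .
$$
Hence $a\leq2\sqrt2I+1/\sqrt2$ and $1+a\leq3(1+I)$, which proves Eq.~(\ref{logmain}). The other tail follows on replacing $X$ by $-X$.

For $p\geq1$ the call price is $e^{x-I}[J((p-1)\Delta)-J(p\Delta)]$, and the lower bound in Eq.~(\ref{option}) is contained in Eq.~(\ref{claim}). For $0<z\leq p\Delta$,
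$$
-J'(z)=\average{Ye^{-zY};Y>0}\leq\min\left[\frac12,\frac{2J(z/2)}{ez}\right]\leq\min\left[\frac12,\frac{18}{ez^2}\right]\leq\frac{11}{(1+z)^2},
$$
since $(\sqrt{1/2}+\sqrt{18/e})^2<11$. Integration gives the upper bound. For the put we replace $Y$ by $-Y$ and use the arguments $|p|\Delta$ and $(1-p)\Delta$. The claim applies because $1-(1-p)\Delta\ell_j=(1-\lambda_j)/(1-p\lambda_j)$, which is positive as $p_+>1$.

\section{The far tails}

We isolate the extreme eigenvalue, as Zolotarev~\cite{zol} and Beran~\cite{beran} did for positive forms. It suffices to treat $p=p_+$. Completing squares in Eq.~(\ref{chaos}), we write $X$ as the sum of
$$
X_1=\frac1{2p}\sum_{\lambda_j=1/p}(g_j+p\beta_j)^2
$$
and an independent remainder $X_2$. Gaussian integration gives
$$
E[e^{(p-z)X_1}]=p^{n/2}e^{-c/p}\,z^{-n/2}e^{c/z},
$$
and $z^{-n/2}e^{c/z}$ is the Laplace transform of $h$. Setting $h=0$ on the negative axis, we obtain
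\begin{equation}
e^{px}f(x)=\int h(x-y)\tilde f(y)\,dy,\qquad{\cal H}(z)=\int e^{-zy}\tilde f(y)\,dy,
\label{conv}
\end{equation}
where $\tilde f(y)$ is $p^{n/2}e^{-c/p}e^{py}$ times the density of $X_2$.

The eigenvalue $1/p$ is isolated, so $E[e^{(p\pm\delta)X_2}]<\infty$ for some $\delta>0$. Under either of these two weights $X_2$ has infinitely many non-zero quadratic coefficients. Its characteristic function is then integrable and its density bounded. Thus $\tilde f(y)=O(e^{-\delta|y|})$. It follows that ${\cal H}$ is analytic at the origin, with ${\cal H}_j=\int(-y)^j\tilde f(y)dy/j!$ and ${\cal H}_0>0$.

The region $|y|>x/2$ contributes $O(e^{-\delta x/8})$ to the convolution, because $\int_0^\infty h(s)e^{-\delta s/8}ds$ is finite. For $c>0$ we have, in terms of the modified Bessel function,
$$
h^{(j)}(x)=\left(\frac xc\right)^{(n/2-j-1)/2}{\rm I}_{n/2-j-1}(2\sqrt{cx}),\qquad
{\rm I}_a(z)=\frac{e^z}{\sqrt{2\pi z}}\left[1+O(1/z)\right].
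$$
Therefore, for large $x$, $|y|\leq x/2$ and some constant $M$,
$$
|h^{(N)}(x-y)|\leq Mx^{-N/2}h(x)\,e^{M|y|/\sqrt x}.
$$
The same bound holds when $c=0$, since $h$ is then a power. Taylor's formula for $h(x-y)$, integrated against $\tilde f$, gives Eq.~(\ref{expansion}). The case $N=1$ is Eq.~(\ref{leading}).

We turn to the smile. Integrating Eq.~(\ref{leading}) against the payoff, the call price at log-moneyness $x$ is
\begin{equation}
\frac{A}{\bar p(\bar p-1)}\,x^de^{-(\bar p-1)x+2\sqrt{cx}}\left[1+O(x^{-1/2})\right].
\label{callfar}
\end{equation}
With the constants of the left tail, the same expression gives $e^x$ times the put price at $-x$. In the Black-Scholes model with $\sigma\sqrt t=\sqrt{2D+2x}-\sqrt{2D}$, both quantities equal
$$
\Phi(-\sqrt{2D})-e^x\Phi(-\sqrt{2D+2x})=\frac{e^{-D}}{2\sqrt\pi}\left[\frac1{\sqrt D}-\frac1{\sqrt{D+x}}+O(D^{-3/2})\right],
$$
where $\Phi$ is the normal distribution function. The left side decreases with $D$. Take for $D$ the explicit terms of Eq.~(\ref{smile}) plus or minus $Mx^{-1/2}$. For $M$ large enough the two resulting prices enclose~(\ref{callfar}), and this proves Eq.~(\ref{smile}).

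\section{Log-convex memory}

We need the following property, a variant of the classical positivity theorems for Volterra equations~\cite{miller,gls}:
\begin{equation}
f/K\ \mbox{non-negative and non-decreasing}\quad\Longrightarrow\quad G_pf\geq0\ \mbox{ for all real }p .
\label{pos}
\end{equation}
If $p\rho\geq0$ it follows from the Neumann series. Let $a=-p\rho>0$, and suppose first that $K$ and $f$ are smooth on $[0,t]$. Write $G_pf(s)=K(s)y(s)$. Dividing the equation $(1+aK)G_pf=f$ by $K(s)$ and differentiating, we get
$$
y'(s)+aK(0)y(s)=\left(\frac fK\right)'(s)-a\int_0^s\frac{\partial}{\partial s}\left[\frac{K(s-u)}{K(s)}\right]K(u)y(u)\,du .
$$
Log-convexity makes the derivative inside the integral non-positive, and $y(0)\geq0$. Multiplying by $e^{aK(0)s}$ and integrating, we obtain a Volterra equation for $y$ with non-negative source and kernel. Iteration gives $y\geq0$.

In general, average $K(s+u)$ over a smooth distribution of shifts $u\in(\delta,2\delta)$. Mixtures of log-convex functions are log-convex, and the averaged kernels tend to $K$ in $L^2(0,t)$ as $\delta\to0$. The operators $G_p$ then converge in norm. Approximating $f/K$ by smooth, bounded, non-negative and non-decreasing functions completes the proof of Eq.~(\ref{pos}).

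The property applies to $m$, so $m_p\geq0$, and $m_p\neq0$ because $G_p$ is invertible. By log-convexity it also applies to $K(\cdot+u)$ for each $u\geq0$. Thus $r_u=G_pK(\cdot+u)\geq0$. With $r=r_0$, the kernel of $C_p$ is
\begin{equation}
C_p(s,s')=\int_0^{\min(s,s')}r(s-u)r(s'-u)\,du+\int_0^{|t_0|}r_u(s)r_u(s')\,du\ \geq0 .
\label{Cp}
\end{equation}
It is continuous, since $\sigma-m$ is continuous in mean square and $G_p$ is the identity plus $p\rho$ times convolution with $r$. It is positive at $s=s'>0$, since the equation $(1-p\rho K)r=K$ prevents $r$ from vanishing on $(0,s)$.

We now use the Perron-Frobenius argument. If $\phi$ is a top eigenfunction of $C_p$, the variational principle shows that $|\phi|$ is one too. Both are continuous. If $\phi(s)=0$ for some $s>0$, then $\int C_p(s,s')|\phi(s')|ds'=0$ and $\phi$ vanishes near $s$. The zero set of $\phi$ is therefore open and closed in $(0,t]$, hence empty. Every top eigenfunction has a constant sign, so no two are orthogonal and $n=1$. Finally $\langle m_p,\phi\rangle\neq0$, and Eq.~(\ref{cformula}) gives $c>0$.

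\section{The long-time limit}

\noindent{\it The half-line.}
The concave quadratic $(1-p\rho\kappa)^2-q\kappa^2$ is positive on $[0,\epsilon]$, and negative at $p=1/(\rho\kappa)$ if $\rho\neq0$. Hence $p\rho\kappa<1$ in a neighborhood of $[\hat p_-,\hat p_+]$, and we work there. The function $r\geq0$ is integrable on $(0,\infty)$. This follows from $r\leq K$ if $p\rho\leq0$, and from the Neumann series otherwise. Its Fourier transform is $\hat r=\hat K/(1-p\rho\hat K)$, so that $\int r=\kappa/(1-p\rho\kappa)$.

The kernel~(\ref{Cp}) does not depend on $t$, and it defines a bounded operator $C_p^\infty$ on $L^2(0,\infty)$. The norms $\|C_p\|$ increase with $t$ to $\|C_p^\infty\|$, so $|p_\pm|$ cannot increase. The limits are not zero because $q\|C_p^\infty\|\to0$ as $p\to0$.

The first term of Eq.~(\ref{Cp}) has norm $\sup|\hat r|^2=\kappa^2/(1-p\rho\kappa)^2$ on the half-line, and the second is a positive operator. Hence $|p_\pm^\infty|\leq|\hat p_\pm|$, with equality for a fixed start.

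\medskip\noindent{\it The stationary start.}
Let $\gamma(s)=\int_0^\infty K(u)K(u+|s|)du$ be the autocovariance, and put $\bar K(s)=\int_s^\infty K$ and $\bar\gamma(s)=\int_s^\infty\gamma$. Acting on the constant function ${\bf 1}$ on the half-line,
$$
G_p^*{\bf 1}=\frac1{1-p\rho\kappa},\qquad C{\bf 1}=\kappa^2-\bar\gamma,\qquad G_p^{-1}{\bf 1}=1-p\rho\kappa+p\rho\bar K .
$$
At $p=\hat p_\pm$ we have $1-p\rho\kappa=\kappa\sqrt q$, and these relations give
\begin{equation}
{\cal V}\equiv{\bf 1}-qC_p^\infty{\bf 1}=\sqrt q\;G_p\left[\bar\gamma/\kappa-\chi_\pm\bar K\right].
\label{V}
\end{equation}
Since $\bar K(s)=\int_0^\infty K(s+u)du$, the function $\bar K$ is log-convex and $\bar K/K$ is non-decreasing. Since $\bar\gamma(s)=\int_0^\infty K(u)\bar K(s+u)du$, the ratio $\bar\gamma/(\kappa\bar K)$ is non-decreasing as well. Its initial value is $1/2$, because $\bar\gamma(0)=\kappa^2/2$.

If $\chi_\pm\leq1/2$, the bracket in Eq.~(\ref{V}) divided by $K$ is thus a product of two non-negative, non-decreasing functions. By Eq.~(\ref{pos}), ${\cal V}\geq0$. The symmetric non-negative kernel $qC_p^\infty$ then has row integrals at most one, and Schur's test gives $q\|C_p^\infty\|\leq1$. By Eq.~(\ref{factor}), $1-\hat p_\pm Q\geq0$ for all $t$. Hence $|p_\pm|\geq|\hat p_\pm|$, which proves the first case of Eq.~(\ref{transition}).

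Suppose now that $\chi_\pm>{\cal G}$. We have $\int_0^\infty\bar\gamma=\kappa{\cal G}\int_0^\infty\bar K$, and Eq.~(\ref{V}) gives
$$
\int_0^\infty{\cal V}\,ds=\frac{{\cal G}-\chi_\pm}{\kappa}\int_0^\infty\bar K\,ds<0 .
$$
For the trial function $\varphi(s)=e^{-\delta s}$,
$$
\langle\varphi,(1-qC_p^\infty)\varphi\rangle=\int{\cal V}\varphi^2ds+\frac q2\iint C_p(s,s')[\varphi(s)-\varphi(s')]^2ds\,ds' .
$$
The kernel obeys $C_p(s,s')\leq M(s-s')$, where $M$ is obtained by convolving $\gamma$ with the measure $\delta_0+|p\rho|\,r(s)ds$ and with its reflection. Here $p\rho<0$, so $r\leq K$ and $M$ has a finite first moment. For $u>0$,
$$
\int_0^\infty[\varphi(s)-\varphi(s+u)]^2ds=\frac{(1-e^{-\delta u})^2}{2\delta}\leq\frac u2,
$$
and this tends to zero with $\delta$. By dominated convergence the quadratic form tends to $\int{\cal V}<0$. Thus $q\|C_p\|>1$ at $p=\hat p_\pm$ for large $t$, and $1-\hat p_\pm Q$ has a negative eigenvalue. This proves the second case.

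\medskip\noindent{\it The generating function.}
Fix $p\neq0$ in $(p_-^\infty,p_+^\infty)$, and a point $p'$ of this interval with $p'/p>1$. Then $1-pQ\geq1-p/p'$ for all $t$, and $\|U\|\leq1+|p|\kappa$. By Eq.~(\ref{factor}), $1-qC_p$ is bounded below by a positive constant independent of $t$. The same holds for $1-qT$, where $T$ is the convolution operator with symbol $|\hat r|^2$ truncated to $(0,t)$.

Both $T$ and $C_p$ exceed the first term of Eq.~(\ref{Cp}) by a positive operator. The traces of the two excesses are at most a constant times $\int_0^t\int_s^\infty(r^2+K^2)\,du\,ds=o(t)$. Hence
$$
\ln\det(1-qC_p)=\ln\det(1-qT)+o(t).
$$
For a bounded integrable symbol, the continuous Szeg\H{o} theorem~\cite{szego} states that $t^{-1}\operatorname{tr}T^l\to(2\pi)^{-1}\int|\hat r|^{2l}d\omega$ for every $l\geq1$. Approximating $\ln(1-qy)/y$ uniformly by polynomials gives the integral term of Eq.~(\ref{Linf}).

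Next, $m_p(s)\to\theta/(1-p\rho\kappa)$ and $C_p^\infty{\bf 1}(s)\to\hat r(0)^2$ as $s\to\infty$. Both functions are bounded, and the kernel is dominated by the integrable function $M(s-s')$. So, up to errors $o(\sqrt t)$ in $L^2(0,t)$, the function $m_p$ equals its limit and $(1-qC_p){\bf 1}=[1-q\hat r(0)^2]{\bf 1}$. Since $(1-qC_p)^{-1}$ is uniformly bounded, Eq.~(\ref{det}) yields the first term of Eq.~(\ref{Linf}).

Finally, the concave functions $\Theta_t(p)=px-\Lambda(p)/t$ converge uniformly on compact subsets of $(p_-^\infty,p_+^\infty)$. They vanish at the origin, so $\Theta_t(p)\leq(p/p_1)\Theta_t(p_1)$ whenever $p/p_1\geq1$. Take $p_1$ inside the interval and close to either end, and recall that $p_\pm\to p_\pm^\infty$. It follows that $I(xt)/t=\sup_p\Theta_t(p)$ tends to the supremum in Eq.~(\ref{ldp}). By convexity $\average{X}/t\to\Lambda_\infty'(0)$, so Eq.~(\ref{logmain}) applies for large $t$ and proves Eq.~(\ref{ldp}).

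\end{document}
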